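# Real-Rootedness and Log-Concavity for the (132,213)-Avoiding Permutohedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n$ be the convex hull of the permutations of $1,\dots,n$ that avoid the patterns 132 and 213. We prove de Castro's conjecture that the Ehrhart $h^*$-polynomial of $P_n$ has only real, negative zeros for every $n\ge3$. Its coefficients are therefore strictly log-concave and unimodal. The conjecture was known for $n\le1000$ and for $n\ge2^{62}$. Our argument covers every $n\ge400$. In that range it also shows that the zeros are simple and places each one in an explicit interval. We evaluate the polynomial on a cotangent grid. Near the ends of the grid, one term of the Ehrhart series determines the sign. Elsewhere the sign comes from a conjugate pair of poles. A single convolution estimate, applied to two different seminorms, controls both regions.

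## 1. Results and outline of the argument

The polytope studied here is one of the pattern-avoiding polytopes of Davis and Sagan [6], but it has other descriptions. After a translation, it is the part of a permutohedron lying in one Weyl chamber. The lattice points of its $m$th dilate correspond to score sequences of tournaments in which every two players meet $2m$ times. De Castro [5] relates it by explicit lattice maps to the Newton polytope of the classical discriminant, which was determined by Gelfand, Kapranov and Zelevinsky [7].

Regard a permutation as the vector of its values, and let $P_n\subset\mathbb R^n$ be the convex hull of the permutations avoiding 132 and 213. It has dimension $n-1$. Its Ehrhart polynomial $L_n$ and its $h^*$-polynomial $H_n$ are defined by

$$
L_n(m)=\#(mP_n\cap\mathbb Z^n),\qquad
\sum_{m\ge0}L_n(m)t^m=\frac{H_n(t)}{(1-t)^n}. \tag{1.1}
$$

For example, $H_3=(1+t)^2$ and $H_4=1+12t+18t^2+t^3$.

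De Castro conjectured that all zeros of $H_n$ are real and negative for every $n\ge3$ [5, Conjecture 26]. Using a compatible family built from refined Eulerian polynomials, a finite certificate, and coefficient estimates, he proved the following.

**Theorem A (de Castro [5]).** *If $3\le n\le1000$ or $n\ge2^{62}$, then all zeros of $H_n$ are real and negative.*

He left the intermediate range open, and with it the unimodality question for the whole family. Our main result covers that range and locates the zeros.

**Theorem 1.1 (Location and simplicity).** *Let $n\ge400$. Put $t_0=0$, $t_{n-1}=-\infty$, and*

$$
t_p=-\exp\left(-\pi\cot\frac{(p+1/4)\pi}{n}\right),\qquad 1\le p\le n-2.
$$

*Then $H_n$ has degree $n-1$, and each interval $(t_p,t_{p-1})$ with $1\le p\le n-1$ contains exactly one zero of $H_n$. In particular, all zeros are simple and negative.*

**Corollary 1.2 (Real-rootedness and log-concavity).** *For every $n\ge3$, all zeros of $H_n(t)=\sum_{j=0}^{n-1}h_jt^j$ are real and negative. The coefficients are positive, and*

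$$
h_j^2\ge\frac{(j+1)(n-j)}{j(n-1-j)}\,h_{j-1}h_{j+1}>h_{j-1}h_{j+1},
\qquad 1\le j\le n-2.
$$

*Hence the $h^*$-vector of $P_n$ is unimodal.*

The proof of Theorem 1.1 is independent of Theorem A and needs no computation beyond a few values of elementary functions. Corollary 1.2 uses Theorem A for $3\le n\le399$. We do not reprove those cases.

### 1.1 The three steps

1. *One leading term* (Sections 2 and 3). We write $L_n$ as a sum of products of binomial coefficients and show that a single binomial coefficient controls the sum.
2. *Signs near the ends* (Section 5). If $p$ is within about $\sqrt n/4$ of $0$ or $n$, one term of an expansion of (1.1) outweighs all the others at $t_p$.
3. *Signs in the center* (Section 6). For the remaining $p$, a conjugate pair of poles contributes a cosine equal to $(-1)^p$. All other contributions total less than $0.76$.

Section 4 sets up the expansions used in the last two steps. Section 7 counts the resulting sign changes.

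### 1.2 Why two estimates are needed

For large $m$, the value $L_n(m)$ is roughly a constant times $(m+1/4)^{n-1}$. At $t_p$, with $p$ small, the largest term of (1.1) is the one with $m=p$. Its neighbors are smaller by a factor of about $\exp(-n/(2p^2))$. This stops being useful when $p$ reaches the order of $\sqrt n$.

The pole expansion behaves in the opposite way. Its error is governed by $n/p^2$, and it becomes small at that same scale. The shift $1/4$ is the center of symmetry of the leading binomial coefficient. With this shift, both estimates apply to the same test points.

### 1.3 Earlier work behind the method

The division into a dominant-term estimate at the edges and a nearest-pole estimate in the center is due to Torres, who used it for the zigzag Eulerian polynomials [11]. He later applied it to sequences $(m+\gamma)^NR(m)$ with $R$ fixed and $N$ large [12]. Alexandersson [1] treated the zigzag polynomials by a transfer theorem for centered polynomials that are even or odd. These results do not apply directly to $L_n$, which is not of the first form and in general has no such symmetry.

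The counting formula in Section 2 is the analogue for repeated games of the formula of Claesson, Dukes, Franklín and Stefánsson for score sequences [4]. We include a proof for completeness and claim no novelty for it. Kolesnik [8] used their formula to find the asymptotic number of score sequences. Lemma 3.1 rests on the same familiar principle, that one large part dominates a convolution of heavy-tailed sequences. We need explicit constants, and we need the principle for polynomial coefficients as well as for values.

### 1.4 Notation

The size of the permutations is $n$, and the dilation factor is $m$. We write $M=m+1/4$. The polynomial variable is $t$, and $t=-e^{-s}$ defines the logarithmic variable $s$. Euler's totient function is $\varphi$. From Section 3 until the proof of Corollary 1.2, we assume $n\ge400$.

## 2. Inequalities, cyclic words, and the Ehrhart polynomial

### 2.1 The defining inequalities

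A permutation avoids 132 and 213 exactly when it consists of increasing blocks of consecutive values, with the blocks arranged in decreasing order [10]. If a block occupies positions $a+1,\dots,b$, the entry in position $i$ of that block is $i+n-a-b$.

**Proposition 2.1.** *The translate $Q_n=P_n-(1,2,\dots,n)$ is the set of $x\in\mathbb R^n$ satisfying*

$$
x_1\ge\dots\ge x_n,\qquad
\sum_{i=1}^kx_i\le k(n-k)\quad(1\le k<n),\qquad
\sum_{i=1}^nx_i=0. \tag{2.1}
$$

*For $n\ge3$, the polynomial $H_n$ has degree $n-1$ and positive leading coefficient.*

*Proof.* Put $y_k=x_1+\dots+x_k$. The conditions say that $y$ is concave, that $y_0=y_n=0$, and that $y_k\le k(n-k)$. They define a bounded set.

At an index $k$, the concavity inequality and the upper bound cannot both be equalities. Otherwise

$$
2k(n-k)=y_{k-1}+y_{k+1}\le2k(n-k)-2.
$$

A vertex needs at least $n-1$ tight inequalities, so it has exactly one at each index. Thus $y$ interpolates the parabola $k(n-k)$ linearly between chosen nodes, which include $0$ and $n$. Conversely, every such interpolant satisfies (2.1). Its slope between consecutive nodes $a<b$ is $n-a-b$. The interpolants therefore correspond exactly to the translated permutations, which proves the first assertion.

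We always have $\deg H_n\le n-1$. By Ehrhart–Macdonald reciprocity, the coefficient of $t^{n-1}$ counts the lattice points in the relative interior [2, Chapter 4]. For $n=2h+1\ge3$, the point $(h,\dots,1,0,-1,\dots,-h)$ satisfies every inequality in (2.1) strictly. For $n=2h\ge4$, the same holds after deleting the zero. ∎

### 2.2 Counting by cyclic words

Define polynomials in $m$ by

$$
B_d(m)=\binom{(2m+1)d-1}{d-1},\qquad
A_k(m)=\frac1{k^2}\sum_{d\mid k}\varphi(k/d)B_d(m). \tag{2.2}
$$

**Proposition 2.2.** *As polynomials in $m$,*

$$
L_n=\sum_{j=1}^n\frac1{j!}
\sum_{\substack{k_1+\dots+k_j=n\\k_1,\dots,k_j\ge1}}A_{k_1}\cdots A_{k_j}. \tag{2.3}
$$

*Proof.* Fix an integer $m\ge0$. The substitution $u_i=m(n+1-2i)-x_i$ identifies the lattice points of $mQ_n$ with the integer words $u_1\cdots u_n$ that have total zero, nonnegative partial sums, and $u_{i+1}\ge u_i-2m$. Call these words *good*.

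A nonempty good word begins with a nonnegative letter and ends with a nonpositive one. Hence any concatenation of good words is good. Cutting wherever the partial sum vanishes factors a good word uniquely into irreducible good words. Let $I_k$ count the irreducible words of length $k$, and put $L_0=1$. Then

$$
S(z):=\sum_{n\ge0}L_n(m)z^n=\frac1{1-I(z)},\qquad I(z)=\sum_{k\ge1}I_kz^k.
$$

Let $U_n$ count the integer words of length $n$ and total zero for which $u_{i+1}\ge u_i-2m$ holds with indices taken modulo $n$. Write such a word around a circle, and cut at every minimum of its partial sums. The resulting arcs are irreducible good words. Conversely, every cyclic concatenation of irreducible good words satisfies the cyclic inequalities, and its cuts are recovered in this way.

Record the arc containing position $1$, the place of that position within the arc, and the good word formed by the remaining arcs. This gives $U_n=\sum_k kI_kL_{n-k}(m)$. Therefore

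$$
\sum_{n\ge1}U_nz^n=zI'(z)S(z)=\frac{zS'(z)}{S(z)}. \tag{2.4}
$$

To compute $U_n$, put $w_i=u_{i+1}-u_i+2m$ for $1\le i\le n$. These are nonnegative integers with sum $2mn$, and

$$
\sum_{i=1}^nu_i=nu_n-\sum_{i=1}^{n-1}iw_i+mn(n-1).
$$

Such a vector $w$ comes from an integer word of total zero exactly when $\sum_i iw_i\equiv0\pmod n$, and that word is then unique.

If $\omega$ is a root of unity of order $n/d$, then $\prod_{i=1}^n(1-\omega^iq)=(1-q^{n/d})^d$. Averaging over the $n$th roots of unity gives

$$
U_n=\frac1n\sum_{d\mid n}\varphi(n/d)\,[q^{2mn}](1-q^{n/d})^{-d}=nA_n(m).
$$

By (2.4), $S(z)=\exp\left(\sum_kA_k(m)z^k\right)$. This proves (2.3) for all integers $m\ge0$, and hence as a polynomial identity. ∎

The term $B_n/n^2$ has degree $n-1$. Every other term obtained by expanding (2.3) has smaller degree.

## 3. Isolating the leading binomial coefficient

### 3.1 A convolution estimate

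For $c>0$ and $\gamma\ge4$, define

$$
\eta=1+\frac7{4\gamma},\qquad
E(x)=\frac{e^x-1-x}{x},\qquad
\Delta(c,\gamma)=10^{-3}+\eta E(7.6\,\eta c).
$$

The function $\Delta$ increases with $c$ and decreases with $\gamma$. We will use three values:

$$
\Delta(0.283,4)<8.4,\qquad
\Delta(0.1152,9.48)<0.9,\qquad
\Delta(0.045,24)<0.23. \tag{3.1}
$$

The corresponding arguments of $E$ are less than $3.092$, $1.038$, and $0.367$.

**Lemma 3.1.** *Let $\|\cdot\|$ be a submultiplicative seminorm on $\mathbb R[m]$. Suppose that $\gamma\ge4$ and that $\|B_d\|\le c\gamma^dd^{-1/2}$ for every $d\ge1$. Then*

$$
\|L_n-B_n/n^2\|\le\Delta(c,\gamma)\,c\gamma^nn^{-5/2}.
$$

*Proof.* Every proper divisor $d$ of $k$ is at most $k/2$, and the corresponding values $\varphi(k/d)$ sum to $k-1$. Thus

$$
\|A_k-B_k/k^2\|\le\varepsilon_k\,c\gamma^kk^{-5/2},
\qquad \varepsilon_k=(k-1)\sqrt k\,\gamma^{-k/2}.
$$

We have $\varepsilon_1=0$. For $k\ge2$,

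$$
\gamma\varepsilon_k\le(k-1)\sqrt k\,2^{2-k}\le\sqrt3<\frac74,
$$

since the middle expression is largest at $k=3$. Hence $\|A_k\|\le\eta c\gamma^kk^{-5/2}$ for all $k$. Also $\varepsilon_n\le n^{3/2}2^{-n}<10^{-3}$.

For every integer $N\ge2$, convexity gives

$$
\sum_{k=1}^{N-1}\bigl(k(N-k)\bigr)^{-5/2}
=N^{-5/2}\sum_{k=1}^{N-1}\left(\frac1k+\frac1{N-k}\right)^{5/2}
\le2^{5/2}\zeta(5/2)N^{-5/2}<7.6\,N^{-5/2}.
$$

By induction on $j$, the inner sum in (2.3) has seminorm at most $(\eta c)^j\,7.6^{j-1}\gamma^nn^{-5/2}$. Dividing by $j!$ and summing over $j\ge2$ gives $\eta E(7.6\eta c)\,c\gamma^nn^{-5/2}$. Adding the error in $A_n$ completes the proof. ∎

### 3.2 Values at positive and negative integers

For $\mu\ge1/4$, put

$$
r=2\mu-\frac12,\qquad f(\mu)=(r+1)\log(r+1)-r\log r,
$$

with $f(1/4)=0$. For $\mu>1/4$, put

$$
G(\mu)=\frac{e^{nf(\mu)}}{n^{5/2}\sqrt{2\pi r(r+1)}}. \tag{3.2}
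$$

If $m$ is a nonzero integer and $\mu=|m+1/4|$, then $r$ is a positive integer. It equals $2m$ for $m>0$ and $2|m|-1$ for $m<0$.

**Proposition 3.2.** *Let $m$ be a nonzero integer, and let $\mu=|m+1/4|$.*

1. *We have $|L_n(m)|\le10G(\mu)$. If $r\ge3$, then $|L_n(m)|\le2G(\mu)$.*
2. *If $r\ge2$, then $|L_n(m)|\ge G(\mu)/12$. In this case $L_n(m)$ is positive for $m>0$ and has sign $(-1)^{n-1}$ for $m<0$.*

*Proof.* For either sign of $m$,

$$
|B_d(m)|=\binom{(r+1)d-1}{d-1}=\frac1{r+1}\binom{(r+1)d}{d}.
$$

The sign of $B_d(m)$ is $+1$ for $m>0$ and $(-1)^{d-1}$ for $m<0$.

Robbins's form of Stirling's formula [9] states that $k!=\sqrt{2\pi k}\,(k/e)^ke^{\epsilon}$ with $1/(12k+1)<\epsilon<1/(12k)$. It gives

$$
e^{-1/(6d)}c\gamma^dd^{-1/2}\le|B_d(m)|\le c\gamma^dd^{-1/2},
\qquad c=\frac1{\sqrt{2\pi r(r+1)}},\quad\gamma=e^{f(\mu)}.
$$

In particular, $0.999\,G(\mu)\le|B_n(m)|/n^2\le G(\mu)$. Apply Lemma 3.1 to the seminorm given by the absolute value at $m$. We obtain

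$$
|L_n(m)-B_n(m)/n^2|\le\Delta(c,\gamma)G(\mu).
$$

For $r\ge1$, we have $c\le0.283$ and $\gamma\ge4$. For $r\ge3$, we have $c\le0.1152$ and $\gamma\ge256/27>9.48$. By (3.1), this proves part 1, and it proves part 2 when $r\ge3$.

If $r=2$, then $m=1$. Every term in (2.3) is then positive, so $L_n(1)\ge B_n(1)/n^2$. ∎

### 3.3 Coefficients in the centered variable

Write

$$
L_n(m)=\sum_{k=0}^{n-1}\lambda_kM^{n-1-k},\qquad
C(R)=\sum_{k=1}^{n-1}\frac{|\lambda_k|}{\lambda_0}R^{-k}. \tag{3.3}
$$

Here $\lambda_0>0$ is the leading coefficient of $B_n/n^2$.

**Proposition 3.3.** *We have $C(2\sqrt n/9)<0.52$ and $C(\sqrt n/22)<1500$.*

*Proof.* Use the submultiplicative norm $\|\sum_jq_jM^j\|_R=\sum_j|q_j|R^j$. In the variable $M$,

$$
B_d=\frac{d^d}{d!}\prod_{j=1}^{d-1}\left(2M+\frac jd-\frac12\right).
$$

The factors indexed by $j$ and $d-j$ multiply to $4M^2-(j/d-1/2)^2$. An unpaired middle factor equals $2M$. Moreover,

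$$
\sum_{1\le j<d/2}\left(\frac jd-\frac12\right)^2
=\frac{(d-1)(d-2)}{24d}\le\frac d{24}.
$$

It follows that

$$
\|B_d\|_R\le\frac{d^d}{d!}(2R)^{d-1}e^{d/(96R^2)}\le c\gamma^dd^{-1/2},
\qquad c=\frac1{2R\sqrt{2\pi}},\quad\gamma=2R\,e^{1+1/(96R^2)}.
$$

If $\gamma\ge4$, Lemma 3.1 bounds $\|L_n\|_R$ by $(1+\Delta(c,\gamma))c\gamma^nn^{-5/2}$. Stirling's formula for $\lambda_0=2^{n-1}n^{n-2}/n!$ then gives

$$
1+C(R)\le\exp\left(\frac n{96R^2}+\frac1{12n}\right)\bigl(1+\Delta(c,\gamma)\bigr).
$$

For $R=2\sqrt n/9\ge40/9$, we have $c<0.045$ and $\gamma>24$. The right side is less than $1.23\,e^{0.2112}<1.52$.

For $R=\sqrt n/22\ge10/11$, we have $c<0.283$ and $\gamma>4$. The right side is less than $9.4\,e^{5.05}<1500$. ∎

## 4. The logarithmic coordinate and the test grid

For real $s$, define

$$
\Phi(s)=\frac{e^{-s/4}H_n(-e^{-s})}{(1+e^{-s})^n},\qquad
K_\ell(s)=\left(-\frac d{ds}\right)^\ell\frac{e^{-s/4}}{1+e^{-s}}.
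$$

The values $\Phi(s)$ and $H_n(-e^{-s})$ have the same sign.

**Lemma 4.1.** *For every real $s$,*

$$
\Phi(s)=\sum_{k=0}^{n-1}\lambda_kK_{n-1-k}(s). \tag{4.1}
$$

*For $s\ne0$, there are absolutely convergent expansions*

$$
\Phi(s)=
\begin{cases}
\displaystyle\sum_{m\ge0}(-1)^mL_n(m)e^{-|s|\,|m+1/4|},&s>0,\\[3mm]
\displaystyle-\sum_{m\le-1}(-1)^mL_n(m)e^{-|s|\,|m+1/4|},&s<0.
\end{cases} \tag{4.2}
$$

*For $\ell\ge1$ and every real $s$,*

$$
K_\ell(s)=\ell!\sum_{\substack{j\in\mathbb Z\\j\ \mathrm{odd}}}
\frac{e^{i\pi j/4}}{(s+i\pi j)^{\ell+1}}. \tag{4.3}
$$

*Proof.* The geometric series gives $K_0=\sum_{m\ge0}(-1)^me^{-sM}$ for $s>0$ and $K_0=-\sum_{m\le-1}(-1)^me^{-sM}$ for $s<0$. Both series may be differentiated term by term. By (1.1), identity (4.1) holds for $s>0$. Its two sides are real analytic on $\mathbb R$, so it holds everywhere. Substituting the differentiated series into it gives (4.2).

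For the classical expansion (4.3), use the orthonormal basis $e^{i\pi jx}$, with $j$ odd, of $L^2(0,1)$. The function $x\mapsto e^{-sx}/(1+e^{-s})$ has Fourier coefficients $(s+i\pi j)^{-1}$. After applying $(-d/ds)^\ell$, the coefficients become $\ell!(s+i\pi j)^{-\ell-1}$. These are absolutely summable, so the Fourier series converges uniformly to the differentiated function. Set $x=1/4$. ∎

For $1\le p\le n-2$, put

$$
\theta_p=\frac{(p+1/4)\pi}{n},\qquad
s_p=\pi\cot\theta_p,\qquad
a_p=\min\left(p+\frac14,\ n-p-\frac14\right).
$$

Then $t_p=-e^{-s_p}$, $|s_p|=\pi\cot(\pi a_p/n)$, and $5/4\le a_p\le n/2$. The next two sections prove that $\Phi(s_p)$ has sign $(-1)^p$.

## 5. Dominant terms and the signs at the edges

**Proposition 5.1.** *If $a_p\le\sqrt n/4$, then $(-1)^p\Phi(s_p)>0$.*

*Proof.* Write $a=a_p$ and $\sigma=|s_p|/n$. We compare the terms of (4.2), indexed by $\mu=|m+1/4|$, with the term at $\mu=a$.

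*The slope at $a$.* Differentiation gives

$$
f'(\mu)=4\operatorname{artanh}\frac1{4\mu},\qquad
f''(\mu)=-\frac{16}{16\mu^2-1}<-\frac1{\mu^2}. \tag{5.1}
$$

Since $1/(4a)\le1/5$, the power series of $\operatorname{artanh}$ shows that

$$
0<f'(a)-\frac1a<\frac1{46a^3}.
$$

We also have $1/x-0.4x<\cot x<1/x$ for $0<x\le\pi/80$. Taking $x=\pi a/n$ gives

$$
0<\frac1a-\sigma<\frac{4a}{n^2}\le\frac1{320a^2}.
$$

The concave function $\psi(\mu)=f(\mu)-\sigma\mu$ therefore satisfies

$$
0<\psi'(a)<\frac1{40a^2}. \tag{5.2}
$$

*Decay on both sides.* Taylor's formula, together with (5.1), (5.2), and $a\ge5/4$, gives

$$
\psi(a+1)-\psi(a)
\le\frac1{a^2}\left(\frac1{40}-\int_0^1\frac{1-u}{(1+4u/5)^2}\,du\right)
<-\frac{0.3}{a^2}.
$$

Here the integral equals $\frac{25}{16}\left(\frac45-\log\frac95\right)>0.33$. If $a-1\ge3/4$, Taylor's formula also gives

$$
\psi(a-1)-\psi(a)\le-\frac1{2a^2}.
$$

Put $T(\mu)=G(\mu)e^{-n\sigma\mu}$. The factor $(r(r+1))^{-1/2}$ in (3.2) decreases with $\mu$. A unit step to the left, ending at some $\mu\ge3/4$, increases this factor by at most $\sqrt6<2.5$. Since $n/a^2\ge16$, concavity yields, for integers $j\ge1$,

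$$
\frac{T(a+j)}{T(a)}\le e^{-4.8j},\qquad
\frac{T(a-j)}{T(a)}\le(2.5e^{-8})^j\quad\text{if }a-j\ge\frac34. \tag{5.3}
$$

*The competing terms.* Terms to the right of $a$ have $r\ge4$. By Proposition 3.2(1) and (5.3), the terms with $m\ne0$ and $\mu\ne a$ have total absolute value at most

$$
\left(2\sum_{j\ge1}e^{-4.8j}+10\sum_{j\ge1}(2.5e^{-8})^j\right)T(a)<0.026\,T(a).
$$

When $s_p>0$, there is also the term $m=0$, which equals $e^{n\psi(1/4)}$. By (5.2), $\psi$ increases on $[1/4,a]$. Hence

$$
\psi(a)-\psi(1/4)\ge\psi(5/4)-\psi(1/4)=\log\frac{27}4-\sigma>1.
$$

This term is thus less than $2n^3e^{-n}T(a)<0.001\,T(a)$.

*The sign.* By Proposition 3.2(2), the term at $\mu=a$ has absolute value at least $T(a)/12$. It exceeds all the other terms together.

If $s_p>0$, it is the term $m=p$, and its sign is $(-1)^p$. If $s_p<0$, it is the term $m=p-n$. Including the minus sign in (4.2), its sign is $-(-1)^{p-n}(-1)^{n-1}=(-1)^p$. ∎

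## 6. The nearest poles and the central signs

Now suppose that $a_p>\sqrt n/4$. Write $s_p+i\pi=\rho e^{i\theta_p}$. Then

$$
\rho=\frac\pi{\sin(\pi a_p/n)}
\le\frac\pi{\sin(\pi/(4\sqrt n))}<4.002\sqrt n. \tag{6.1}
$$

Normalize the kernel derivatives by

$$
\widehat K_\ell=\frac{\rho^{\ell+1}}{2\,\ell!}K_\ell(s_p).
$$

The terms $j=\pm1$ of (4.3) contribute $\cos((\ell+1)\theta_p-\pi/4)$ to $\widehat K_\ell$. For $\ell=n-1$, this cosine equals $(-1)^p$.

### 6.1 The remaining poles

**Lemma 6.1.** *If $\ell+1\ge0.9n$, then*

$$
\left|\widehat K_\ell-\cos\left((\ell+1)\theta_p-\frac\pi4\right)\right|<0.15.
$$

*For every $\ell\ge0$, we have $|\widehat K_\ell|<17n$.*

*Proof.* For $j=\pm(2\nu+1)$, we have $|s_p+i\pi j|^2=\rho^2+4\pi^2\nu(\nu+1)$. By (6.1), $4\pi^2/\rho^2>2.46/n$. The error in the first assertion is therefore at most

$$
\sum_{\nu\ge1}\left(1+\frac{2.46\,\nu(\nu+1)}n\right)^{-0.45n}
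\le\sum_{\nu\ge1}\bigl(1+0.123\,\nu(\nu+1)\bigr)^{-9}.
$$

Here we used $(1+y/n)^n\ge(1+y/20)^{20}$ for $y\ge0$. The first two terms on the right are less than $0.139$ and $0.007$. Since $1+0.123\nu(\nu+1)\ge0.8\nu$, the other terms sum to at most $\sum_{\nu\ge3}(0.8\nu)^{-9}<0.001$. This proves the first assertion.

For $\ell\ge1$, formula (4.3) gives

$$
|\widehat K_\ell|\le\sum_{j=1,3,5,\dots}\frac{\rho^2}{|s_p+i\pi j|^2}\le\frac{\rho^2}8.
$$

For $\ell=0$, the definition gives $0<K_0<1$, so $|\widehat K_0|<\rho/2$. Both bounds are less than $17n$. ∎

### 6.2 The lower-order coefficients

**Proposition 6.2.** *If $a_p>\sqrt n/4$, then $(-1)^p\Phi(s_p)>0$.*

*Proof.* After normalization, (4.1) reads

$$
\frac{\rho^n\Phi(s_p)}{2(n-1)!\,\lambda_0}
=\widehat K_{n-1}+\sum_{k=1}^{n-1}\frac{\lambda_k}{\lambda_0}W_k\widehat K_{n-1-k},
\qquad W_k=\rho^k\frac{(n-1-k)!}{(n-1)!}. \tag{6.2}
$$

Lemma 6.1 gives $(-1)^p\widehat K_{n-1}>0.85$. We split the remaining sum at $k=n/10$.

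If $k\le n/10$, each of the $k$ factors in $(n-1)!/(n-1-k)!$ is at least $0.9n$. Thus

$$
W_k\le\left(\frac{\rho}{0.9n}\right)^k\le\left(\frac{2\sqrt n}9\right)^{-k}.
$$

In this range $|\widehat K_{n-1-k}|<1.15$. By Proposition 3.3, these terms have total absolute value less than $1.15\cdot0.52<0.6$.

For any $k$, the geometric mean of the $k$ largest factors of $(n-1)!$ is at least the geometric mean of all its factors. The latter is at least $(n-1)/e$. Hence

$$
W_k\le\left(\frac{e\rho}{n-1}\right)^k
\le\left(\frac{11}{\sqrt n}\right)^k
=2^{-k}\left(\frac{\sqrt n}{22}\right)^{-k}.
$$

By Proposition 3.3 and Lemma 6.1, the terms with $k>n/10$ have total absolute value at most $17n\cdot1500\cdot2^{-n/10}$. This is less than $0.01$ at $n=400$ and decreases thereafter.

After multiplication by $(-1)^p$, the right side of (6.2) therefore exceeds $0.85-0.6-0.01=0.24$. ∎

## 7. Counting the intervals and the coefficient consequences

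*Proof of Theorem 1.1.* The angles $\theta_p$ increase within $(0,\pi)$, so

$$
0=t_0>t_1>\dots>t_{n-2}.
$$

Propositions 5.1 and 6.2 show that $H_n(t_p)$ has sign $(-1)^p$ for every $1\le p\le n-2$. At the right endpoint, $H_n(0)=1$. By Proposition 2.1, $H_n$ has degree $n-1$ and has sign $(-1)^{n-1}$ for all sufficiently negative $t$.

Each of the $n-1$ disjoint intervals $(t_p,t_{p-1})$ therefore contains a zero. These zeros exhaust the degree. Thus each interval contains exactly one zero, and that zero is simple. ∎

*Proof of Corollary 1.2.* The zeros are real and negative by Theorem A for $3\le n\le399$, and by Theorem 1.1 for $n\ge400$. Since $H_n(0)=1$ and $\deg H_n=n-1$, all coefficients $h_0,\dots,h_{n-1}$ are positive.

For a real-rooted polynomial of degree $n-1$, Newton's inequalities [3, Lemma 1.1] state that the sequence $h_j/\binom{n-1}{j}$ is log-concave. This is the first inequality in the corollary. Its multiplier exceeds one, which gives strict log-concavity and hence unimodality. ∎

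**Remark 7.1.** Theorem 1.1 also determines the distribution of the zeros. For $n\ge400$ and every real $s$, the number of zeros in $(-e^{-s},0)$ differs from

$$
n\left(\frac12-\frac1\pi\arctan\frac s\pi\right)
$$

by less than $2$. The empirical distribution of $\log|t|$ over the zeros $t$ of $H_n$ therefore converges to the Cauchy distribution with density $1/(x^2+\pi^2)$.
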